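# What Survives Cancellation — Approximating the Volume Between Two Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized $(1+\varepsilon)$-approximation algorithm for the volume of the symmetric difference of two polyhedra, and for the $L_1$ distance between two terrains over unrelated triangulations. It runs in near linear time in any fixed dimension. More generally, we sketch a signed sum of polynomials supported on polytopes so that its $L_p$ norm can be recovered, for any $0\le p\le2$. The size and update time of the sketch are $\varepsilon^{-2}$ times a polynomial in the bit length of the numbers involved. The sketch also applies to terrain matching, the sliced Wasserstein distance, and mixtures of Gaussians.

## 1 Introduction

A basic way to compare two solids is to measure the volume that lies in one of them but not in the other. For two terrains, this is the volume between their graphs, that is, their $L_1$ distance. It can be computed by overlaying the two objects, but already two planar triangulations of size $n$ can have an overlay of size $\Theta(n^2)$. Relative approximation is not straightforward either. When the objects are similar almost everything cancels, and what remains is a collection of thin slivers that random points will miss.

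Agarwal, Aronov, van Kreveld, Löffler and Silveira [2] considered matching two terrains, under vertical scaling and translation, so as to minimize the volume between them. Their $(1+\varepsilon)$-approximation takes $O(n/\varepsilon^2)$ time, but assumes that the terrains share a triangulation. Moroz and Aronov [18] handled unrelated planar triangulations for the $L_2$ distance, exactly, with $O(n\log^4 n)$ arithmetic operations. Their method also gives the area of the symmetric difference of two polygons. It depends on expanding a square, and does not apply to $L_1$. To our knowledge, no near linear algorithm with bounded relative error was known for the volume between two general terrains, or between two polyhedra in three or more dimensions.

Known sketches have similar limits. Mahalanabis and Štefankovič [16] sketch the $L_1$ distance between functions of one variable, with time proportional to $\varepsilon^{-2}$ for linear pieces and to $\varepsilon^{-3}$ for polynomial pieces. Pavan and Tirthapura [19] process streams of intervals, and Tirthapura and Woodruff [20] streams of axis-parallel boxes. Gudmundsson and Pagh [12] hash polygons, with additive error and fuzzy boundaries. The volume of a *union* can be approximated quickly [15, 6], even under insertions and deletions [5]. There, a deletion undoes an earlier insertion, whereas here different polytopes cancel each other.

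Throughout, the dimension $d$ and a rational $p\in[0,2]$ are fixed. The parameter $L$ bounds $\log n$, $\log(1/\varepsilon)$, and the bit length of each input number. The notation $\tilde O(\cdot)$ hides a factor $L^{O(1)}$, whose exponent depends on $d$. For coordinates on a polynomial grid, this factor is polylogarithmic. Our results are the following.

- **A sketch for polytopes.** Let $f$ be a sum of $n$ integer polynomials, each restricted to its own simplex. The simplices may overlap and the signs are arbitrary. A linear sketch of $\tilde O(\varepsilon^{-2})$ bits, updated in $\tilde O(\varepsilon^{-2})$ time per simplex, yields a $(1\pm\varepsilon)$-approximation to $\int|f|^p$ (Theorem 3.6). The dependence of the size on $\varepsilon$ is optimal up to the hidden factor.

- **Near linear algorithms for distances.** In $\tilde O(n/\varepsilon^2)$ time, we approximate the volume of the symmetric difference of two polyhedra, and the $L_p$ distance between piecewise polynomial functions on unrelated triangulations. In the same time we solve the matching problem of [2] without a shared triangulation.

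We regard $f$ as a very long vector, indexed by the points of a fine grid, and never write it down. Its coordinates are sampled at geometrically decreasing rates, and random linear hashes of the samples are evaluated as geometric range sums. Har-Peled and Indyk [13] used these two steps for the Hamming vectors defined by an arrangement of hyperplanes. The closest work is [20], which implements subsampling and CountSketch for boxes with pairwise independent hash functions over $\mathbb F_2$. Those functions are tied to dyadic boxes. We use hash functions whose level sets are families of parallel strips, so that every update becomes a sum over the lattice points of a polytope in fixed dimension. The estimator combines precision sampling [3, 14] with Ganguly's Taylor polynomial estimator [11], and is arranged so that pairwise independence suffices.

Section 2 passes from integrals to sums over a grid, and shows how to evaluate such sums. Section 3 constructs the sketch, and Section 4 applies it. Section 5 lists open problems.

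## 2 Integrals as Sums over a Grid

We use the convention that $|t|^0$ is $1$ for $t\ne0$ and $0$ for $t=0$. For functions $f$ on $\mathbb R^d$ and $g$ on $\mathbb Z^d$, let
$$I_p(f)=\int|f|^p,\qquad F_p(g)=\sum_x|g(x)|^p .$$

**Definition 2.1.** A *piece of size $L$* is a function $\varphi\cdot\mathbf 1_P$, where $P$ is a bounded convex polytope given by at most $L$ linear inequalities, $\varphi$ is a polynomial of degree at most $L$, and all coefficients are integers of absolute value at most $2^L$.

By Cramer's rule, all such polytopes lie in a box $[-U,U]^d$ with $U=2^{O(L)}$.

### 2.1 Choosing the Grid

We first bound how small the result of a cancellation can be.

**Lemma 2.2.** *Let $\Delta$ be a bounded full-dimensional convex polytope, defined by any number of inequalities with integer coefficients of absolute value at most $2^L$. Then $\Delta$ contains an axis-parallel cube of side $2^{-O(L)}$. If $\psi\neq0$ is a polynomial of degree at most $L$, with integer coefficients of absolute value at most $2^{2L}$, then $\int_\Delta|\psi|^p\ge2^{-O(L^2)}$.*

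*Proof.* Take $d+1$ affinely independent vertices of $\Delta$. The coordinates of each have a common denominator of at most $d!\,2^{dL}$. Each nontrivial defining inequality is strict at one of these vertices, so its slack at their centroid is at least $2^{-O(L)}$. This gives the cube.

For some $s=O(L)$, the concentric cube of half the side contains a product grid with $L+1$ values per axis, all multiples of $2^{-s}$. The polynomial $\psi$ is nonzero at some point of this grid, and there $|\psi|\ge2^{-sL}$. Since $\psi$ is $2^{O(L^2)}$-Lipschitz on $[-U,U]^d$, we have $|\psi|\ge2^{-sL-1}$ on a cube of side $2^{-O(L^2)}$ inside $\Delta$. ∎

**Lemma 2.3.** *Let $f$ be a sum of $n\le2^L$ pieces of size $L$. Each piece can be converted separately, in $\tilde O(1)$ time, into a piece of size $O(L^3)$, so that the sum $g$ of the new pieces satisfies*
$$|\rho F_p(g)-I_p(f)|\le\varepsilon I_p(f).$$
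*The factor $\rho$ is explicit and does not depend on $f$, and $g$ depends linearly on $f$.*

*Proof.* Let $M=2^{cL^2}$ for a large constant $c$. Let $\xi=2^{-L-1}$, $o=(\xi,\xi^2,\dots,\xi^d)$ and $\Lambda=(M\xi^{-d})^L$. Set
$$g(x)=\Lambda\, f\big((x+o)/M\big),\qquad \rho=M^{-d}\Lambda^{-p}.$$
The factor $\Lambda$ clears all denominators, so each piece of $f$ becomes a piece of size $O(L^3)$.

Consider the arrangement of the at most $nL$ hyperplanes that bound the pieces of $f$. No sample point $(x+o)/M$, with $x\in\mathbb Z^d$, lies on one of them. Otherwise $a\cdot o$ would be an integer, where $a$ is the integer normal of the hyperplane. However, $|a\cdot o|<1$, and $a\cdot o\neq0$ because its first nonzero term exceeds all the later ones together in absolute value. In particular, if $f=0$ almost everywhere then $g=0$ on $\mathbb Z^d$, and we are done.

Otherwise, Lemma 2.2 applied to a cell gives $I_p(f)\ge2^{-O(L^2)}$. On each cell, $f$ agrees with a polynomial that is bounded by $A$ and is $A$-Lipschitz near $[-U,U]^d$, where $A=2^{O(L^2)}$. We compare the sum with the integral on each grid cube of side $1/M$ that meets this box.

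The cubes that meet a hyperplane have total volume at most $2^{O(L)}/M$, and $|f|^p\le A^2$ on them. On the other cubes, for $p>0$, we use
$$\big||a|^p-|b|^p\big|\le2A\,|a-b|^{\kappa}\qquad\text{for }|a|,|b|\le A,\quad \kappa=\min(p,1).\tag{1}$$
For $p=0$, set $\kappa=1$. In this case a cube inside a cell contributes an error only if its sample point is a root of the nonzero polynomial of that cell. There are $2^{O(L)}$ cells, and each polynomial vanishes at $O(L(UM)^{d-1})$ of these sample points, by the Schwartz–Zippel lemma.

The total error is therefore at most $2^{O(L^2)}M^{-\kappa}$. Since $\varepsilon\ge2^{-L}$, this is at most $\varepsilon I_p(f)$ for $c$ large enough. ∎

### 2.2 Hashing the Grid

The grid has $2^{\Theta(L^2)}$ points and cannot be enumerated. We access it only through the following result.

**Theorem 2.4** (Barvinok [4]; De Loera, Hemmecke, Köppe and Weismantel [9]). *Fix $D$. Given a rational polytope $Q\subseteq\mathbb R^D$ by linear inequalities, and an integer polynomial $\varphi$, one can compute $\sum_{x\in Q\cap\mathbb Z^D}\varphi(x)$ in time polynomial in the input length and the degree of $\varphi$.*

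**Definition 2.5.** A *comb* is a set $\{x\in\mathbb Z^D:\alpha\le(a\cdot x+b)\bmod q\le\alpha'\}$, where $0\le\alpha\le\alpha'<q$, and all parameters are integers of $\tilde O(1)$ bits.

**Lemma 2.6.** *In fixed dimension, the sum of a piece of size $\tilde O(1)$ over the intersection of at most four combs can be computed in $\tilde O(1)$ time.*

*Proof.* A point $x$ lies in a comb if and only if some integer $z$ satisfies $\alpha\le a\cdot x+b-qz\le\alpha'$, and this $z$ is unique. Add one such variable for each comb, and apply Theorem 2.4 in dimension at most $D+4$. ∎

Let $G=\{0,\dots,2^m-1\}^D$. An *$\ell$-bit hash* on $G$ is a function
$$h(x)=\Big\lfloor\big((a\cdot x+b)\bmod2^{m+\ell}\big)\big/2^m\Big\rfloor ,$$
where $b$ and the coordinates of $a$ are independent uniform residues modulo $2^{m+\ell}$. This family is due to Dietzfelbinger [10]. For $m,\ell=\tilde O(1)$, the preimage of an interval of values is a comb, restricted to $G$. So is the set of points with a prescribed value in a prescribed bit. A *sign hash* is $(-1)^{h}$ for a $1$-bit hash $h$.

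**Lemma 2.7** ([10]). *The values $h(x)$, for $x\in G$, are uniform and pairwise independent.*

*Proof.* Let $x\ne y$, and let $2^s$ be the largest power of two that divides all coordinates of $x-y$. Then $s<m$. Modulo $2^{m+\ell}$, the value $a\cdot y+b$ is uniform and independent of $a$, and $a\cdot(x-y)$ is uniform on the multiples of $2^s$. So, given $a\cdot y+b$, the value $a\cdot x+b$ is uniform on a residue class modulo $2^s$. This class meets all blocks of $2^m$ consecutive residues equally often. ∎

## 3 Approximation Algorithm for the Grid

Let $g$ be a sum of at most $2^L$ pieces of size $L$. Our sketch is a list of *counters*, each of which is the sum of $g$ over an intersection of at most four combs. The counters are linear in $g$ and have $\tilde O(1)$ bits. By Lemma 2.6, adding a piece costs $\tilde O(1)$ time per counter. It remains to show that $\tilde O(\varepsilon^{-2})$ counters suffice.

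Let $m$ be a large constant multiple of $L$, and translate the pieces into $[0,2^m-1]^d$. Add a dummy coordinate with the same range, on which $g$ does not depend. This multiplies $F_p(g)$ by $2^m$. From now on,
$$G=\{0,\dots,2^m-1\}^{d+1},\qquad J=\log_2|G|,\qquad F=F_p(g).$$
Because of the dummy coordinate,
$$|g(x)|^p\le2^{-m}F\qquad\text{for all }x.\tag{2}$$
If $F=0$ then all counters vanish, and the algorithm returns $0$. So assume $F>0$.

### 3.1 Sampling and Recovering Heavy Points

**Definition 3.1.** For a $J$-bit hash $h$, let $u(x)=(h(x)+1)/2^J$. For $0\le j\le J$, let $S_j=\{x:u(x)\le2^{-j}\}$ and $v_j=g\cdot\mathbf 1_{S_j}$. The *level* $j(x)$ of $x$ is the largest $j$ with $x\in S_j$.

Each $S_j$ is a comb that contains a given point with probability $2^{-j}$, and $u(x)>2^{-j(x)-1}$. By Markov's inequality, with probability at least $0.99$,
$$F_p(v_j)\le100(J+1)2^{-j}F\qquad\text{for all }j.\tag{3}$$

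The large values in a sample are found by CountSketch [7] with bit tests [8]. We include the proof to verify that counters of our kind suffice.

**Lemma 3.2.** *Let $S$ be a comb, $v=g\cdot\mathbf 1_S$, and $1\le k\le2^{O(L)}$. From $\tilde O(k)$ counters one can compute, in $\tilde O(k)$ time, a function $\hat v$ with $O(kJ^2)$ nonzero values, such that with probability at least $1-2^{-J}$:*

*(i) if $p>0$, then $|\hat v(x)-v(x)|^p\le F_p(v)/k$ for all $x\in G$;*

*(ii) if $p=0$ and $F_0(v)\le k$, then $\hat v=v$.*

*Proof.* Assume $v\neq0$. Let $\theta=\frac12(F_p(v)/k)^{1/p}$ in case (i), and $\theta=0$ in case (ii). Call $y$ *heavy* if $|v(y)|>\theta$. There are at most $4k$ heavy points, and the squares of the remaining values sum to at most $4k\theta^2$.

Let $\mathcal A$ consist of $G$ and the $2J$ subsets obtained by prescribing one bit. Let $B$ be the least power of two with $B\ge40k(2J+2)$. A *round* picks a hash $\beta$ with $B$ values, called buckets, and an independent sign hash $s$. For each bucket $b$ and each $A\in\mathcal A$, it stores
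$$Y(b,A)=\sum_{y\in A,\ \beta(y)=b}s(y)v(y),$$
which is the difference of two counters. The round is *good* for $x$ if
$$|s(x)Y(\beta(x),A)-v(x)\mathbf 1_A(x)|\le\theta\qquad\text{for all }A\in\mathcal A.$$

A heavy point other than $x$ falls in the bucket of $x$ with probability at most $4k/B$. For each $A$, the contribution of the non-heavy points other than $x$ has second moment at most $4k\theta^2/B$. So it exceeds $\theta$ in absolute value with probability at most $4k/B$. Thus a round is good for $x$ with probability at least $0.9$. With $O(J)$ independent rounds, by Chernoff's inequality, a majority of the rounds are good for every $x\in G$, with probability at least $1-2^{-J}$.

From each bucket of each round, decode a point by choosing for each bit the value with the larger $|Y|$. A point with $|v(x)|>2\theta$ is decoded in every round that is good for it. For a decoded point $x$, let $\hat v(x)$ be the median of $s(x)Y(\beta(x),G)$ over the rounds. Let $\hat v=0$ elsewhere. The error is at most $2\theta$ at every point. ∎

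These tools already give an estimator with $\tilde O(\varepsilon^{-2-p})$ counters, whose analysis we postpone to the appendix (Lemma A.1). For $p=0$ nothing more is needed.

For the rest of the section, let $p>0$. We run Lemma A.1 with constant accuracy and independent randomness, to get a value $F'$. We condition on $F/2\le F'\le2F$, which holds with probability at least $0.99$.

### 3.2 A Smooth Count

For a large constant $c_1$, set
$$K=\lceil c_1J^2/\varepsilon^2\rceil,\qquad W=400(J+1)K,\qquad\tau=F'/K,\qquad\mu=F/\tau\in[K/2,2K].$$
We take the constant in $m$ large enough that $2^m\ge4K^2$. Let $T=O(L)$ be the least even integer with $2^{T-2}\ge(J+1)W$, and define
$$y(x)=\frac{g(x)}{(\tau u(x))^{1/p}},\qquad\Phi(y)=\frac{y^T}{1+y^T},\qquad X=\sum_{x\in G}\Phi(y(x)).$$
About $\mu$ points have $|y(x)|\ge1$, and $X$ is a smoothed count of these points. Let
$$\gamma=\int_0^\infty\frac{dt}{1+t^{T/p}}=\frac{\pi p/T}{\sin(\pi p/T)}\in[1,\pi/2].$$

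**Lemma 3.3.** *With probability at least $0.99$, we have $|X-\gamma\mu|=O(\sqrt K)$.*

*Proof.* Let $\omega_x=|g(x)|^p/\tau$. These numbers sum to $\mu$, and each is at most $2^{-m}\mu\le1$ by (2). For $\omega_x>0$,
$$\Phi(y(x))=\frac1{1+(u(x)/\omega_x)^{T/p}}.$$
This is a monotone function of $u(x)$ with values in $[0,1]$. Its expectation is therefore within $2^{-J}$ of the corresponding integral
$$\omega_x\int_0^{1/\omega_x}\frac{dt}{1+t^{T/p}} .$$
Since $T/p\ge2$, this quantity is within $\omega_x^2$ of $\gamma\omega_x$. Summing over $x$ gives $|\mathbf EX-\gamma\mu|\le1+2^{-m}\mu^2\le2$.

The terms of $X$ are pairwise independent and lie in $[0,1]$, so $\operatorname{Var}X\le\mathbf EX=O(K)$. The claim follows from Chebyshev's inequality. ∎

Counting with a sharp threshold would require the values $y(x)$ to accuracy $\varepsilon$, which costs the extra factor $\varepsilon^{-p}$. With $\Phi$, we can instead expand around a crude value.

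**Lemma 3.4.** *For real $a$ and $|\delta|<1/(2T)$, we have $\Phi(a+\delta)=\sum_{t\ge0}\Phi_t(a)\delta^t$, where $|\Phi_t(a)|\le(2T)^t$.*

*Proof.* Let $z$ be complex with $|\operatorname{Im}z|\le1/(2T)$. If $|z|\le1/2$ then $|z^T|<|1+z^T|$. Otherwise, $z$ makes an angle of at most $\arcsin(1/T)\le\pi/(2T)$ with the real axis. As $T$ is even, $\operatorname{Re}z^T\ge0$, and again $|z^T|<|1+z^T|$. So $\Phi$ is analytic and bounded by $1$ on this strip, and Cauchy's estimate applies. ∎

### 3.3 Estimating the Count

Let $\eta=1/(8T)$ and $k=W/\eta^2$. Let $N=O(kJ^2)$ be the bound on the support size in Lemma 3.2, and let $B$ be the least power of two with $B\ge2(N+k)$.

For each level $j$, the sketch holds the counters of Lemma 3.2 for $S_j$ and $k$. It also holds $R=O(T+J)$ independent *correction rounds*. Such a round has a hash $\beta$ with $B$ buckets, and a separate, independent sign hash $s_b$ for each bucket $b$. For every $b$ it stores
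$$\sum_{\beta(x)=b}s_b(x)v_j(x).$$
In total there are $\tilde O(\varepsilon^{-2})$ counters, and none of them depends on $F'$. The query algorithm is shown in Figure 1.

> **Algorithm ApproxNorm**
>
> *Input:* the sketch of $g$.  *Output:* an estimate of $F$.
>
> 1. Compute $F'$ by Lemma A.1, and set $\tau=F'/K$.
> 2. Compute $\hat v_0,\dots,\hat v_J$ by Lemma 3.2. Let $\hat y(x)=\hat v_{j(x)}(x)/(\tau u(x))^{1/p}$, and let $C=\{x:|\hat y(x)|\ge1/4\}$.
> 3. Subtract $\hat v_j$ from the correction rounds of level $j$, so that they describe $r_j=v_j-\hat v_j$.
> 4. For $x\in C$ of level $j$, a correction round of level $j$ *isolates* $x$ if its bucket $b$ contains no other point of $C$ of level $j$. From the first $T$ rounds that isolate $x$, obtain $D_1,\dots,D_T$ by
> $$D_i=\frac{s_b(x)}{(\tau u(x))^{1/p}}\sum_{\beta(x')=b}s_b(x')\,r_j(x').$$
> Set $Z_x=\sum_{t=0}^T\Phi_t(\hat y(x))\,D_1\cdots D_t$.
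> 5. Return $\tau Z/\gamma$, where $Z=\sum_{x\in C}Z_x$.

*Figure 1: Estimating $F$ from the sketch, for $p>0$.*

**Lemma 3.5.** *Condition on (3), and on the success of Lemma 3.2 at all levels. Then $|Z-X|=O(J\sqrt K)$ with probability at least $0.98$.*

*Proof.* Let $\sigma_j=(2^{-j-1}\tau)^{1/p}$, so that $(\tau u(x))^{1/p}\ge\sigma_{j(x)}$. By (3), we have $F_p(v_j)\le W\sigma_j^p$, and hence
$$\sum_x|y(x)|^p\le(J+1)W.\tag{4}$$
Lemma 3.2 gives $|r_j|\le\eta\sigma_j$ everywhere. So $\delta(x)=y(x)-\hat y(x)$ satisfies $|\delta(x)|\le\eta$. Outside the support of $\hat v_j$ we have $r_j=v_j$, and therefore
$$\sum_xr_j(x)^2\le N\eta^2\sigma_j^2+(\eta\sigma_j)^{2-p}W\sigma_j^p\le(N+k)\eta^2\sigma_j^2.\tag{5}$$

We first bound the terms that the algorithm drops. A point of $C$ has $|y(x)|\ge1/8$, so (4) gives $|C|\le64(J+1)W=O(J^2K)$. A point outside $C$ has $|y(x)|\le1/2$, so $\Phi(y(x))\le2^{-(T-2)}|y(x)|^p$. By (4), these points contribute at most $1$ to $X$. By Lemma 3.4, truncating the series at degree $T$ costs at most $4^{-T}$ per point of $C$, and at most $1$ in total. Thus $|X^*-X|\le2$, where
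$$X^*=\sum_{x\in C}\sum_{t=0}^T\Phi_t(\hat y(x))\,\delta(x)^t .$$

The set $C$ has at most $N$ points of each level, so a round isolates a given point with probability at least $1-N/B\ge1/2$. By Chernoff's inequality, with probability at least $0.99$, every point of $C$ is isolated in at least $T$ of its $R$ rounds. At the cost of this failure probability, we may analyze $Z$ as if there were infinitely many rounds.

Fix all the bucket hashes. The variables $D_i$, over all $i$ and all $x\in C$, use distinct sign hashes, and so they are mutually independent. By pairwise independence of the signs, a variable $D_i$ belonging to $x$ has mean $\delta(x)$, and second moment at most
$$\sigma_j^{-2}\sum_{\beta(x')=\beta(x)}r_j(x')^2.\tag{6}$$
Hence the $Z_x$ are conditionally independent, and the conditional mean of $Z$ is $X^*$, whatever the bucket hashes are. It follows that $\mathbf EZ=X^*$ and $\operatorname{Var}Z\le\sum_x\mathbf EZ_x^2$.

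Now fix $x$ and let the bucket hashes vary. The first $T$ rounds that isolate $x$ are independent, and each is distributed as a round conditioned on isolating $x$. This conditioning at most doubles the probability that a given point shares the bucket of $x$. By (5) and (6),
$$\mathbf ED_i^2\le\eta^2+\frac2B(N+k)\eta^2\le2\eta^2.$$
By Lemma 3.4 and the triangle inequality,
$$(\mathbf EZ_x^2)^{1/2}\le\sum_{t\ge0}(2T\cdot\sqrt2\,\eta)^t<2.$$
Thus $\operatorname{Var}Z\le4|C|=O(J^2K)$, and Chebyshev's inequality completes the proof. ∎

Lemma 3.2 fails at some level with probability at most $(J+1)2^{-J}\le0.01$. Adding up all failure probabilities, we get $|Z-\gamma\mu|=O(J\sqrt K)$ with probability at least $0.9$. The output is then
$$\tau Z/\gamma=\big(1\pm O(J/\sqrt K)\big)F=(1\pm\varepsilon)F,$$
for $c_1$ large enough.

The query performs $\tilde O(\varepsilon^{-2})$ operations on numbers of magnitude $2^{\tilde O(1)}$. The coefficients $\Phi_t$ are obtained by division of power series. Precision of $\tilde O(1)$ bits suffices throughout, since the proof leaves slack around the threshold $1/4$.

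Applying Lemma 2.3, and taking the median of independent copies, gives the main theorem.

**Theorem 3.6.** *Fix $d$ and $p\in[0,2]$. Given $L$, $\varepsilon\ge2^{-L}$ and $0<\delta<1/2$, there is a randomized linear sketch of $\tilde O(\varepsilon^{-2}\log(1/\delta))$ bits for sums $f$ of at most $2^L$ pieces of size $L$. Adding a piece and answering a query each take $\tilde O(\varepsilon^{-2}\log(1/\delta))$ time. With probability at least $1-\delta$, the answer is within a factor $1\pm\varepsilon$ of $I_p(f)$. The same holds for the sum of $|f|^p$ over $\mathbb Z^d$.*

**Remark 3.7.** Any such sketch needs $\Omega(\varepsilon^{-2})$ bits. Indeed, represent a binary string by a row of unit cubes. For the difference of two such functions, $I_p$ is the Hamming distance of the strings, for every $p$. The one-way communication bound of Woodruff [21] now applies.

## 4 Approximation Algorithms for Distances via Sketching

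In this section, input numbers are rationals whose numerators and denominators have $L$ bits. All results hold with probability at least $1-2^{-L}$.

### 4.1 Polyhedra and Piecewise Polynomial Functions

Let a polyhedron in $\mathbb R^d$, not necessarily convex or connected, be given by its oriented triangulated boundary. Join each boundary simplex to the origin, and give the resulting $d$-simplex the sign of its orientation. Almost everywhere, the indicator function of the polyhedron is the signed sum of the indicator functions of these simplices. Applying Theorem 3.6 to the difference of two such sums, we obtain the following.

**Theorem 4.1.** *Given two polyhedra in $\mathbb R^d$, bounded by $n$ simplices in total, the volume of their symmetric difference can be $(1\pm\varepsilon)$-approximated in $\tilde O(n/\varepsilon^2)$ time.*

A *piecewise polynomial function* is given by at most $n$ interior-disjoint simplices, each carrying a polynomial of degree at most $L$. It is zero outside these simplices. Its coefficients need not have a small common denominator, so they have to be rounded.

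**Theorem 4.2.** *A piecewise polynomial function can be compressed into $\tilde O(\varepsilon^{-2})$ bits in $\tilde O(n/\varepsilon^2)$ time. From the sketches of two such functions $f_1,f_2$, computed separately with the same random bits, one can $(1\pm\varepsilon)$-approximate $I_p(f_1-f_2)$ in $\tilde O(\varepsilon^{-2})$ time.*

*Proof.* Replace every coefficient $a$ by $\lfloor2^ba\rfloor$, where $b>2L$ is a sufficiently large polynomial in $L$. Sketch the resulting functions $f_1',f_2'$, and subtract the sketches.

Consider the arrangement of the hyperplanes that bound all the simplices. On each cell, $f_1-f_2=\varphi_1-\varphi_2$, where each $\varphi_i$ is an input polynomial or zero. Distinct coefficients differ by at least $2^{-2L}$, so $\varphi_1=\varphi_2$ if and only if their rounded versions are equal. This settles the case $p=0$, and the case where $f_1=f_2$ almost everywhere.

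Otherwise, take a cell with $\varphi_1\ne\varphi_2$, and clear the denominators of these two polynomials only. Lemma 2.2 gives $I_p(f_1-f_2)\ge2^{-\tilde O(1)}$. On the other hand, $2^{-b}(f_1'-f_2')$ differs from $f_1-f_2$ by at most $2^{\tilde O(1)-b}$, on a set of volume at most $2^{O(L)}$. The hidden terms do not depend on $b$. By (1), rounding changes $I_p$ by a factor $1\pm\varepsilon$ once $b$ is large enough. Rescaling $\varepsilon$ completes the proof. ∎

In particular, all pairwise $L_1$ distances among $r\le2^L$ piecewise polynomial densities can be approximated in $\tilde O(r(r+n)/\varepsilon^2)$ time. Up to the hidden factor, this is the bound that [16] obtains for linear pieces in one dimension.

### 4.2 Matching Two Terrains

Let $f_1,f_2$ be piecewise linear functions over two triangulations, each of size at most $n$, of a domain $\Omega\subseteq\mathbb R^d$. We wish to minimize
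$$V(s,t)=\int_\Omega|f_1-sf_2-t| .$$
This function is convex, and Theorem 4.2 evaluates it approximately. We minimize it by a three-point search, of the kind used for noisy convex optimization in [1].

**Lemma 4.3.** *Let $\psi\ge\zeta>0$ be convex and $A$-Lipschitz on an interval of length $\ell$, and let $\varepsilon\le1/12$. Suppose that a query at $x$ returns $\tilde\psi(x)\in[\psi(x),(1+\varepsilon)\psi(x)]$. Then $O(\log(2+A\ell/(\varepsilon\zeta)))$ queries suffice to find a point whose value is at most $(1+O(\varepsilon))\min\psi$.*

*Proof.* Maintain an interval that contains a minimizer, and query its quartile points $x_1<x_2<x_3$. Suppose that $\tilde\psi(a)>(1+\varepsilon)\tilde\psi(b)$ for two adjacent quartile points $a,b$. Then $\psi(a)>\psi(b)$, so we may discard the part of the interval on the far side of $a$ from $b$. This part is at least a quarter of the interval.

Otherwise, $\psi(x_1)$ and $\psi(x_3)$ are at most $(1+3\varepsilon)\psi(x_2)$. By convexity, $\psi\ge(1-6\varepsilon)\psi(x_2)$ on the whole interval, and we return $x_2$. We also stop, and return $x_2$, once the length drops below $\varepsilon\zeta/A$. ∎

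**Theorem 4.4.** *In $\tilde O(n/\varepsilon^2)$ time, one can compute $s,t$ with $V(s,t)\le(1+\varepsilon)\min_{\mathbb R^2}V$.*

*Proof.* On each full-dimensional cell of the overlay, $f_1-sf_2-t$ is an affine function. Its coefficients are affine forms in $(s,t)$, which have rational coefficients of $O(L)$ bits. Let $\lambda(s,t)$ be the largest absolute value of all these forms, over all cells. By Lemma 2.2, every cell contains a cube of side $2^{-O(L)}$. Hence
$$2^{-O(L)}\lambda\le V\le2^{O(L)}\lambda .$$

If $f_2$ is constant, we fix $s=0$ and argue as below with the single variable $t$. Otherwise, the linear parts of the forms have rank two. By Cramer's rule, for any $z,z'\in\mathbb R^2$,
$$\|z-z'\|\le2^{O(L)}\big(V(z)+V(z')\big).\tag{7}$$
Taking $z'=0$ shows that $V$ attains its minimum in a box of side $2^{O(L)}$ around the origin. The minimum of $\lambda$ is the value of a linear program in three variables, so it is either zero or at least $2^{-O(L)}$. The same therefore holds for $\min V$.

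Let $\zeta=2^{-cL}$ for a large constant $c$. The function $V+\zeta$ is convex and $2^{O(L)}$-Lipschitz on the box, and so is its minimum over $t$. Apply Lemma 4.3 in the variable $s$, and answer each query by applying it in the variable $t$. This uses Theorem 4.2, with fresh randomness, at $\tilde O(1)$ points of $\tilde O(1)$ bits. It finds a point $z$ with
$$V(z)\le(1+O(\varepsilon))(\min V+\zeta).$$

If $\min V>0$, then $\zeta\le\varepsilon\min V$, and $z$ is a valid answer after rescaling $\varepsilon$. If $\min V=0$, then the minimizer is a rational point of $O(L)$ bits. By (7) it lies within distance $2^{O(L)}\zeta$ of $z$, so continued fractions recover it. We return the recovered point if its estimated value is zero, and $z$ otherwise. ∎

### 4.3 Point Sets and Gaussian Mixtures

Let $\mathcal X,\mathcal Y\subseteq\mathbb Z^d$ be multisets of $n$ points each, with $d\ge2$. Up to normalization, their *sliced Wasserstein distance* of order one is
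$$\int_{S^{d-1}}\int_{\mathbb R}\Big|\,\#\{x\in\mathcal X:\theta\cdot x\le t\}-\#\{y\in\mathcal Y:\theta\cdot y\le t\}\Big|\,dt\,d\theta .$$

**Corollary 4.5.** *This distance can be $(1\pm\varepsilon)$-approximated in $\tilde O(n/\varepsilon^2)$ time. When a point is moved, independently of the random choices, the estimate can be updated in $\tilde O(\varepsilon^{-2})$ time.*

*Proof.* Substitute $\theta=z/\|z\|$ and $t=s/\|z\|$, where $z$ ranges over a facet of $[-1,1]^d$. The Jacobian is $\|z\|^{-d-1}$, and the integrand vanishes for $|s|>d2^L$. Within this range, a point $x$ contributes the indicator function of the polytope $\{(z,s):z\cdot x\le s\}$.

Since $1\le\|z\|^2\le d$, the binomial series of $(\|z\|^2/d)^{-(d+1)/2}$ converges geometrically. So, up to a known factor, the Jacobian is within $1\pm\varepsilon$ of an integer polynomial of degree $O(\log(1/\varepsilon))$, with coefficients of $\tilde O(1)$ bits. Each point thus gives one piece for each of the $2d$ facets, and Theorem 3.6 applies. ∎

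**Corollary 4.6.** *The total variation distance $\nu$ between two mixtures of $n$ nondegenerate Gaussians in $\mathbb R^d$, with arbitrary covariances, can be computed to within $\varepsilon\nu+2^{-L}$ in $\tilde O(n/\varepsilon^2)$ time.*

*Proof.* For each component, a rational triangular change of variables makes the coordinates independent. Restrict each coordinate to a rational interval of $\Theta(L)$ standard deviations around its mean, which loses mass at most $2^{-L-3}$. On the resulting parallelepiped, the exponent of the density has absolute value $O(L^2)$.

Replace the exponential by its Taylor polynomial of degree $\tilde O(1)$, and round the coefficients of the weighted densities to a common dyadic denominator of $\tilde O(1)$ bits. For large enough degree and denominator, each mixture changes by at most $2^{-L-2}$ in $L_1$ altogether. After scaling, each component is a single piece, and Theorem 3.6 applies. ∎

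## 5 Conclusions

The volume between two polyhedral surfaces can be approximated in near linear time in any fixed dimension, however small it is compared with the objects. The two surfaces are never compared directly: each is reduced separately to a short sketch. Two questions remain open.

- Our bounds are polynomial in the bit length, with a large exponent that depends on $d$. Is there a near linear algorithm on the real RAM, with no dependence on the bit length?

- Can curved pieces, such as balls, be handled? For sums over $\mathbb Z^2$, Theorem 3.6 does not extend to regions bounded by parabolas, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Indeed, the sets $ax^2+by\le c$ and $ax^2+by\le c-1$ differ in a nonnegative integer point exactly when $ax^2+by=c$ has such a solution, and deciding this is NP-complete [17]. This argument does not apply to volumes.
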